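\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=10mm,itemsep=1mm}

\def\bbA{\mathbb{A}}\def\bbC{\mathbb{C}}\def\bbG{\mathbb{G}}
\def\bbN{\mathbb{N}}\def\bbQ{\mathbb{Q}}\def\bbZ{\mathbb{Z}}
\def\calD{\mathcal{D}}\def\calE{\mathcal{E}}\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}\def\calV{\mathcal{V}}\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\def\frakg{\mathfrak{g}}\def\frakh{\mathfrak{h}}
\def\frakL{\mathfrak{L}}\def\frakM{\mathfrak{M}}
\def\Y{\mathrm{Y}}\def\T{\mathrm{T}}\def\bfY{\mathbf{Y}}
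\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\stab}{stab}\DeclareMathOperator{\codim}{codim}

\title[COHA's and Yangians via a residue formula]
{Cohomological Hall algebras and Yangians via a residue formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schiffmann--Vasserot and Botta--Davison
which identifies the preprojective cohomological Hall algebra of a quiver with
one half of the Maulik--Okounkov Yangian. The proof covers the integral forms,
the nilpotent version and the triangular decomposition. It uses neither a
generation theorem for the Hall algebra nor BPS sheaves. The main step is a
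residue formula which expresses any Hall operator through coefficients of the
R-matrix and Hall operators of smaller dimension vector.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}

Let $Q$ be a finite quiver with vertex set $I$, possibly with loops. The Nakajima
varieties $\frakM(v,w)$ of $Q$ and their nilpotent subvarieties $\frakL(v,w)$ are
acted on by the framing group $G_w$ and by a torus $T$ which scales the arrows.
Since the work of Nakajima \cite{N98}, \cite{N01} and Varagnolo \cite{V00}, the spaces
$$F_w=\bigoplus_v H_\bullet^{G_w\times T}(\frakM(v,w)),\qquad
F_w^\vee=\bigoplus_v H_\bullet^{G_w\times T}(\frakL(v,w))$$
have been a basic source of representations of Kac--Moody algebras and Yangians.

For a general quiver, two algebras over $R=H_T^\bullet$ are known to act on $F_w$.
The first is the Yangian $\bfY$ of Maulik and Okounkov \cite{MO19}. It is generated
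by the coefficients of an R-matrix built from stable envelopes, and it deforms
$U(\frakg[u])$ for a graded Lie algebra
$\frakg=\frakg^-\oplus\frakh\oplus\frakg^+$. The second is the cohomological Hall
algebra (COHA) $\Y$ of \cite{SV20}, \cite{YZ18}. It is the homology of the stack of
modules over the preprojective algebra, and it acts by Hecke correspondences.
Both have nilpotent variants $\bfY^\vee$, $\Y^\vee$ acting on $F_w^\vee$.

That the COHA is one half of the Yangian was proved in two independent papers.
Schiffmann and Vasserot \cite{SV23} first embed the COHA in the Yangian over the
fraction field of $R$. For this they follow \cite{SV17} and use the spherical
generation theorem of Negu\c t \cite{Ne23b}. They then descend to $R$ by means of
two integrality criteria, and obtain surjectivity from the cyclicity of $F_w^\vee$
and a description of the annihilators of the vacuum vectors. Botta and Davison
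\cite{BD23} identify $\frakg^+$ with a BPS Lie algebra. They rely on cohomological
Donaldson--Thomas theory, and on the structure theory of this Lie algebra and of
its lowest weight modules. For the analogous questions in K-theory and in critical
cohomology, see \cite{Ne23a}, \cite{Z25}, \cite{COZZ26}.

The purpose of this paper is to prove the main theorem of \cite{SV23} without any
of these ingredients. To state it, let $\sharp$ be either the empty symbol or
$\vee$. Let $\rho$ denote the action of $\Y^\sharp$ on all the spaces $F_w^\sharp$
together. It extends to $\overline\Y^\sharp=\Y^\sharp\otimes\Lambda$, where
$\Lambda$ is a polynomial ring acting by the Chern characters of the framing.
The duality between $F_w$ and $F_w^\vee$ gives a transpose $(-)^\T$ which exchanges
$\bfY$ and $\bfY^\vee$. Put
$$\bfY^{-,\sharp}=\rho(\Y^\sharp),\qquad
\bfY^{+}=(\bfY^{-,\vee})^\T,\qquad \bfY^{+,\vee}=(\bfY^{-})^\T.$$
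Let $\bfY^0$ be the algebra of tautological classes, and let
$\ev^\sharp:\bfY^\sharp\to\prod_wF_w^\sharp$ be the action on the vacuum vectors.

\begin{theorem}[\cite{SV23}]\label{thm:main}\hfill
\begin{enumerate}
\item The algebras $\bfY^{\pm,\sharp}$ lie in $\bfY^\sharp$, and the multiplication
$\bfY^{-,\sharp}\otimes_R\bfY^0\otimes_R\bfY^{+,\sharp}\to\bfY^\sharp$ is bijective.
\item The map $\Phi:\Y^\sharp\to\bfY^{-,\sharp}$ given by $\rho$ is an isomorphism
of graded $R$-algebras, compatible with the actions on each $F_w^\sharp$.
\item The induced map $\Psi:\overline\Y^\sharp\to\bfY^\sharp/\Ker\ev^\sharp$ is an
isomorphism of graded $R$-modules.
\item For the $u$-filtration we have
$\gr\bfY^{\pm,\sharp}=U(\frakg^{\pm,\sharp}[u])$.
\end{enumerate}
\end{theorem}

The factor $\Lambda$ is needed in (c), as in \cite[\S 4.2]{SV23}, since it acts
faithfully on the family of vacuum vectors.

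The proof consists in adding one framing vector at a vertex $i$ and then setting
it to zero. The homology of the stack of framed modules is a right module over the
COHA. It is spanned by canonical extensions $\psi(\xi)$ of classes $\xi$ on
$\frakM(v,\delta_i)$. Setting the framing to zero is a morphism of right modules.
It takes $\psi(\xi)$ to a series $\hbar B_\xi(u)$ which acts as a quotient of two
entries of the R-matrix. Apply this to the pullback of any class $x$ of dimension
$v$ in the COHA. The coefficient of $u^{-1}$ gives
\begin{equation}\label{E:intro}
v_i\,\rho(x)=\sum_k\Res_u\rho\big(B_{\xi_k}(u)*y_k\big),
\end{equation}
where the $y_k$ have smaller dimension than $x$. Hence $\rho(x)\in\bfY^\sharp$ by
induction, and the only denominator is the integer $v_i$. The theorem then follows
from the PBW theorem of \cite{MO19}.

Apart from standard facts on quiver varieties and the construction of the COHA,
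the results of \cite{MO19} recalled in \S\ref{sec:Y} are all that is used for
$\sharp=\vee$, which is the case stated as the main theorem in \cite{SV23}.
The same is true of (a) and (d) for $\sharp=\emptyset$. For the injectivity in (b)
and (c) when $\sharp=\emptyset$ we also use, as \cite{SV23} does, that $\Y$ is
torsion free \cite{D23}. The known character of $\Y$ then gives Okounkov's
conjecture. Let $A_v$ be the Kac polynomial of $Q$.

\begin{corollary}[\cite{BD23}, \cite{SV23}]\label{cor:main}
For $0\neq v\in\bbN I$, the graded ranks of $\frakg_v$ and $\frakg_v^\vee$ are
$A_v(t)$ and $A_v(t^{-1})$.
\end{corollary}

Several tools below come from earlier work. The map $\psi$ is the nonabelian stable
envelope of Aganagic and Okounkov \cite{AO17}, who relate it to entries of
R-matrices and to Bethe vectors. Its description as a limit of diagonals and its
compatibility with the Hall product (Proposition \ref{prop:psi}(a),(c)) are found
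in \cite{B22}, \cite{BD23}. We include a proof, which is the deformation argument of
\cite[\S 3.7]{MO19}. A comparison of R-matrices with Hall operations to first order
in $u^{-1}$ is also used in \cite{BD23}. For $v=\delta_i$, versions of Proposition
\ref{prop:row} appear in \cite{Ne23a}, \cite{SV23}, \cite{COZZ26}. The stratification
in Lemma \ref{lem:strata} is classical, see \cite{R05}. The use of vacuum vectors with
large framing (Lemma \ref{lem:ev}) is taken from \cite{SV20}, \cite{SV23}. What is
new, as far as we know, is the formula \eqref{E:intro} and the resulting proof.
We do not reprove the identification with the BPS Lie algebra in \cite{BD23}.

\subsection{Notation}\label{sec:notation}

All spaces are complex varieties or quotient stacks, and $H_\bullet^G$ is equivariant
Borel--Moore homology with rational coefficients. On a smooth variety we identify
it with cohomology, and we identify the homology of a closed subset with cohomology
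with supports.

A section $s$ of a vector bundle $N$ on $X$ defines a Gysin map
$s^!:H^G_\bullet(X)\to H^G_\bullet(s^{-1}(0))$, the cap product with the pullback of
the Thom class. Gysin maps commute with one another, with proper pushforwards, with
smooth pullbacks and with cap products. If $s$ is induced by a section $s'$ of a
subbundle $N'$, then
\begin{equation}\label{excess}
s^!=\eu(N/N')\cap (s')^!.
\end{equation}
In particular $s^!=\eu(N)$ if $s$ vanishes at every point.

Rational functions of $u$ are expanded at $u=\infty$, and $\Res_u$ is the coefficient
of $u^{-1}$. We write $v'\leqslant v$ if $v-v'\in\bbN I$, and
$v\cdot w=\sum_iv_iw_i$. The standard basis of $\bbZ I$ is $(\delta_i)$.

\section{Cohomological Hall algebras}

\subsection{Quiver varieties}\label{sec:qv}

Let $V$, $W$ be $I$-graded vector spaces of dimensions $v$, $w$, with automorphism
groups $G_v$, $G_w$. A framed representation is a tuple
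$x=(x_\alpha,x_{\alpha^*},a,a^*)$. Here $x_\alpha:V_j\to V_k$ and
$x_{\alpha^*}:V_k\to V_j$ for each arrow $\alpha:j\to k$ of $Q$, and $a:V\to W$,
$a^*:W\to V$ are graded maps. The torus $T$ scales these four components with the
weights $t_\alpha$, $\hbar-t_\alpha$, $0$, $\hbar$, so that
$R=\bbQ[t_\alpha,\hbar]$. Put $R_w=H^\bullet_{G_w\times T}$, and let $K$, $K_w$ be
the fraction fields of $R$, $R_w$. The moment map
$$\mu(x)=\sum_\alpha[x_\alpha,x_{\alpha^*}]+a^*a$$
has weight $\hbar$. Consider the stack and the affine quotient
$$\calX(v,w)=\mu^{-1}(0)/G_v\longrightarrow\frakM_0(v,w)=\mu^{-1}(0)/\!\!/G_v,$$
and let $\calV$, $\calW$ be the tautological bundles. Let $\calX^\vee(v,w)$ be the
fiber over $0$. It consists of the $x$ for which $(x_\alpha,x_{\alpha^*})$ is
nilpotent and $a$ kills the submodule of $V$ generated by $a^*(W)$. We call $x$
stable if this submodule is $V$. The stable loci of $\calX(v,w)$ and
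$\calX^\vee(v,w)$ are $\frakM(v,w)$ and $\frakL(v,w)$. Their
$G_w\times T$-equivariant homology groups are $F_{v,w}$ and $F^\vee_{v,w}$. The
vacuum $\phi_w$ is the class of the point $\frakM(0,w)=\frakL(0,w)$.

We use the following standard facts, see \cite{N98}, \cite[\S 7]{N01},
\cite[\S 2]{MO19}, \cite{SV20}. If it is not empty, $\frakM(v,w)$ is smooth and
connected of dimension $2d_{v,w}$, where
$$d_{v,w}=v\cdot w-v\cdot v+\sum_{\alpha:j\to k}v_jv_k.$$
It is projective over $\frakM_0(v,w)$, and it is a symplectic resolution of its
affinization. The $R_w$-modules $F_{v,w}$ and $F_{v,w}^\vee$ are even and free of
finite rank, and they are dual under the pairing
\begin{equation}\label{pairing}
(\lambda,\xi)=(-1)^{d_{v,w}}\int\lambda\cap\xi.
\end{equation}

Let $\iota$ denote the pushforward from the nilpotent locus. Since
$\frakM_0(v,w)^T=\{0\}$, the localization theorem shows that $\iota$ is invertible
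over $K_w$. So $F_w^\vee\subset F_w$ are dual lattices in $F_w\otimes_{R_w}K_w$ for
a symmetric bilinear form. All our operators are viewed in
$\prod_w\End(F_w\otimes_{R_w}K_w)$, and $(-)^\T$ is the adjoint for this form. An
operator has weight $-v$ if it raises dimension vectors by $v$.

Let $Z$, $Z'$ be products of quiver varieties with proper maps to an affine variety
$X_0$. Each map is a symplectic resolution followed by a finite map, so it is
semismall \cite[lem.~2.11]{K06}. Therefore
\begin{equation}\label{semismall}
\dim(Z'\times_{X_0}Z)\leqslant\tfrac12(\dim Z+\dim Z').
\end{equation}

\subsection{The Hall product}\label{sec:hall}

Put $\Y^\sharp(v,w)=H_\bullet^{G_w\times T}(\calX^\sharp(v,w))$. In this module and
in $F_{v,w}^\sharp$, the homology group $H_{2d_{v,w}-2l}$ is given the degree $l$.
We omit $w$ when $w=0$, and we set $\Y^\sharp=\bigoplus_v\Y^\sharp(v)$, with
$\Y^\sharp(v)$ in weight $-v$. The map $\iota:\Y^\vee\to\Y$ is invertible over $K$.

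Fix decompositions $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$, with dimension vectors
$v_1$, $v_2$, $w_1$, $w_2$. Consider the representations
$$x=\begin{pmatrix}x_1&y\\0&x_2\end{pmatrix},\qquad\mu(x_1)=0,\quad\mu(x_2)=0,$$
and let $\calE'$ be their quotient by the stabilizer of $V_1$ in $G_v$. On $\calE'$
the moment map is a section of $\hbar\otimes\Hom_I(\calV_2,\calV_1)$, linear in $y$.
Its zero locus $\calE$ is the stack of extensions, and we have maps
$$\calX(v_1,w_1)\times\calX(v_2,w_2)\xleftarrow{\ q\ }\calE
\xrightarrow{\ p\ }\calX(v,w).$$
The map $p$ is proper. Let $q^!$ be the smooth pullback to $\calE'$ followed by
$\mu^!$. It raises the complex dimension of a class by
$d_{v,w}-d_{v_1,w_1}-d_{v_2,w_2}$. In $G_{w_1}\times G_{w_2}\times T$-equivariant
homology we define
\begin{equation}\label{product}
\xi*\eta=(-1)^\epsilon\,p_*q^!(\xi\boxtimes\eta),\qquad
\epsilon=v_2\cdot w_1-v_2\cdot v_1+\sum_{\alpha:j\to k}v_{2,j}\,v_{1,k}.
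\end{equation}
Quotients of stable representations are stable. Hence the same formula takes
$\xi\in\Y(v_1,w_1)$ and $\eta\in F_{v_2,w_2}$ to a class on $\frakM(v,w)$. If
$w_1=0$ or $w_2=0$, then $x$ lies in $\calX^\vee$ if and only if $x_1$ and $x_2$ do.
In these cases the product has a nilpotent version, compatible with $\iota$.

The case $w_1=w_2=0$ makes $\Y^\sharp$ a graded associative algebra, and the case
$w_1=0$ defines its action $\rho$ on $F_w^\sharp$, see \cite[\S 5]{SV20},
\cite{YZ18}. Put $\Lambda=\bbQ[p_{i,l}\,;\,i\in I,\ l\in\bbN]$. We extend $\rho$ to
$\overline\Y^\sharp=\Y^\sharp\otimes\Lambda$ by $\rho(p_{i,l})=\ch_l(\calW_i)$.

\begin{remark}
The exponent $\epsilon$ is bilinear, so the sign does not affect associativity. It
is the sign of the polarization in \S\ref{sec:stab}, and it is needed for the two
actions to agree. It is written $\pm$ in \cite[\S 4.1]{SV23}. The sign in
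\eqref{pairing} is that of \cite[\S 3.1]{MO19}.
\end{remark}

Let $\calS_{v_1}\subset\calX(v,w)$ be the locus where the subrepresentation generated
by $W_1$ has dimension $(v_1,w_1)$. The union $\calS_{\leqslant v_1}$ of the
$\calS_{v'}$ with $v'\leqslant v_1$ is closed, and $\calS_{v_1}$ is open in it.

\begin{lemma}\label{lem:strata}\hfill
\begin{enumerate}
\item We have $p(\calE)\subset\calS_{\leqslant v_1}$. The preimage of $\calS_{v_1}$
is $q^{-1}(\frakM(v_1,w_1)\times\calX(v_2,w_2))$, and $p$ identifies it with
$\calS_{v_1}$.
\item Over $\frakM(v_1,w_1)\times\calX(v_2,w_2)$ the map $q$ is smooth, $q^!$ is the
smooth pullback, and this pullback is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
The subrepresentation generated by $W_1$ is contained in $x_1$, with equality if and
only if $x_1$ is stable. This gives (a).

For (b), let $\varphi:V_1\to V_2$ be orthogonal, for the trace pairing, to the image
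of the linear map $y\mapsto\mu(x)$. Then $\varphi$ commutes with all arrows $\alpha$,
$\alpha^*$ and kills $a^*(W_1)$. If $x_1$ is stable this forces $\varphi=0$, so the
linear map is onto. Hence, over this locus, $q^!$ is the smooth pullback and $\calE$
is the quotient of a vector bundle by a unipotent group.
\end{proof}

\subsection{Removing a framing vector}\label{sec:r}

Fix $i\in I$ and let $w_1=\delta_i$. Write $u=c_1(W_1)$. The group $G_{\delta_i}$
acts trivially on $\frakM(v,\delta_i)$. So
$F^\sharp_{v,\delta_i}=L^\sharp_{v,i}[u]$, where $L^\sharp_{v,i}$ is the
$T$-equivariant homology. Put $L_i^\sharp=\bigoplus_vL^\sharp_{v,i}$ and
$\phi=\phi_{\delta_i}$.

Let $a_1:V_i\to W_1$ and $a_1^*:W_1\to V_i$ be the components of $a$ and $a^*$.
They are sections of vector bundles with Euler classes $c(u)$ and
$(-1)^{v_i}c(u-\hbar)$, where
$$c(u)=\prod_z(u-z)$$
and $z$ runs over the Chern roots of $\calV_i$. Their common zero locus in
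$\calX(v,\delta_i+w)$ is $\calX(v,w)$. Put
$$r=(a_1,a_1^*)^!,\qquad\theta=c(u-\hbar)^{-1}\,r.$$
Thus $r$ maps $\Y^\sharp(v,\delta_i)$ to $\Y^\sharp(v)[u]$, and $\theta$ maps it to
$\Y^\sharp(v)(\!(u^{-1})\!)$. On the stable locus, $r$ is the restriction from
$\frakM(v,\delta_i+w)$ to its submanifold $\frakM(v,w)$.

\begin{lemma}\label{lem:theta}
Let $\xi\in\Y^\sharp(v_1,\delta_i)$ and $\eta\in\Y^\sharp(v_2)$. Then
$\theta(\xi*\eta)=\theta(\xi)*\eta$. The same formula holds for
$\xi\in\Y(v_1,\delta_i)$ and $\eta\in F_{v_2,w}$.
\end{lemma}

\begin{proof}
Since $r$ commutes with $p_*$ and $\mu^!$, we may compute it on $\calE'$. There
$a_1^*$ takes values in $\calV_1$ and is a framing map of $x_1$. By \eqref{excess}
it contributes the extra factor $(-1)^{v_{2,i}}c(u-\hbar)$, evaluated on $\calV_2$.
The section $a_1$ has two blocks. One is the other framing map of $x_1$. The second
is a block of $y$, hence a linear coordinate on the fibers of $\calE'$. The common
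zero locus is the stack $\calE'$ for $w_1=0$. Finally, replacing $w_1=\delta_i$ by
$0$ lowers $\epsilon$ by $v_{2,i}$. Therefore
$$r(\xi*\eta)=r(\xi)*\big(c(u-\hbar)\,\eta\big).$$
The lemma follows from the projection formula, because $c$ is multiplicative in the
exact sequence $0\to\calV_1\to\calV\to\calV_2\to0$.
\end{proof}

\subsection{The action on the vacuum vectors}

\begin{lemma}\label{lem:ev}
Let $x\in\overline\Y^\sharp$ be such that $\rho(x)\phi_w=0$ for all $w$.
\begin{enumerate}
\item If $\sharp=\vee$, then $x=0$.
\item If $\sharp=\emptyset$, then $x$ is $R$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (a), suppose that $0\neq x\in\Y^\vee(v)\otimes\Lambda$. Let $x_w$ be its
image in $\Y^\vee(v)\otimes_RR_w$. We have $\ch_0(\calW_i)=w_i$, and the classes
$\ch_l(\calW_i)$ with $1\leqslant l\leqslant w_i$ are algebraically independent.
Hence $x_w\neq0$ for some $w$ with all $w_i$ as large as we please.

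The variety $\frakL(v,w)$ is open in the total space of $\Hom_I(W,\calV)$ over
$\calX^\vee(v)$. By definition, $\rho(x)\phi_w$ is the restriction to $\frakL(v,w)$
of the pullback of $x_w$. This open set contains all surjective maps $a^*$, so its
complement has codimension at least $\min_i(w_i-v_i)$ in each fiber. The degrees of
the components of $x_w$ are bounded independently of $w$. For large $w$ the
restriction is injective in these degrees, so $\rho(x)\phi_w\neq0$. This proves (a).

For (b), write $sx=\iota(x')$ with $0\neq s\in R$, and apply (a) to $x'$.
\end{proof}

\section{Yangians}\label{sec:Y}

We collect here the definitions and the results of \cite{MO19} that we need.

\subsection{Stable envelopes and the R-matrix}\label{sec:stab}

Let $w_1=\delta_i$ and $w_2=w$. The components of the fixed locus of $G_{\delta_i}$
in $X=\frakM(v,\delta_i+w)$ are the varieties
$$Z=\frakM(v_1,\delta_i)\times\frakM(v_2,w),\qquad v_1+v_2=v.$$
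The attracting set of $Z$ is $X\cap\calS_{v_1}$. Let $N_Z^-$ be its normal bundle
along $Z$. The stable envelope $\stab_+$ is the unique $R_w[u]$-linear map from
$(L_i\otimes_RF_w)[u]$ to the equivariant homology of
$\bigsqcup_v\frakM(v,\delta_i+w)$ with the following properties, for
$\gamma\in L_{v_1,i}\otimes_RF_{v_2,w}$:
\begin{enumerate}[label=$\mathrm{(S\arabic*)}$,leftmargin=12mm]
\item $\stab_+(\gamma)$ is supported on $X\cap\calS_{\leqslant v_1}$;
\item its restriction to $Z$ is $(-1)^\epsilon\eu(N_Z^-)\,\gamma$;
\item its restriction to any other component $Z'$ has degree $<\frac12\codim Z'$
in $u$.
\end{enumerate}
See \cite[\S 3.2.4, thm.~3.3.4]{MO19}. The polarization is the one given by the
arrows $x_\alpha$ and $a$, and $\epsilon$ is the rank of its attracting part.
Using $a^*$ in place of $a$ would only conjugate the Yangian by the sign
$(-1)^{v\cdot w}$ on $F_{v,w}$.

The map $\stab_-$ is defined by exchanging the roles of $W_1$ and $W_2$. For this
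map, the support in (S1) meets $\frakM(v,w)$ only if $v_1=0$. In that case the
attracting set is given near $Z$ by $a_1=0$, and the sign is $+1$. Hence
\begin{equation}\label{stab-}
r\,\stab_-(\xi\otimes\eta)=(\phi,\xi)\,c(u)\,\eta.
\end{equation}

The R-matrix is $\calR(u)=\stab_-^{-1}\circ\stab_+$. By \cite[\S 4.1]{MO19} it has an
expansion
$$\calR(u)=1+\hbar\sum_{l\geqslant0}\calR_l\,u^{-l-1},\qquad
\calR_l\in\End_{R_w}(L_i\otimes_RF_w).$$
By \cite[thm.~4.4.1]{MO19} the inverse of $\stab_-$ is the adjoint of $\stab_+$. So
$\calR(u)$ is self-adjoint.

\subsection{The Yangian and its nilpotent version}

For $\lambda,\xi\in L_i\otimes_RK$, let $\calR_{\lambda,\xi}(u)$ be the operator which
takes $\eta$ to the pairing of $\calR(u)(\xi\otimes\eta)$ with $\lambda$ in the first
factor. Write
$$\calR_{\lambda,\xi}(u)=(\lambda,\xi)+\hbar\sum_{l\geqslant0}E_l(\lambda,\xi)\,u^{-l-1}.$$
Self-adjointness gives $E_l(\lambda,\xi)^\T=E_l(\xi,\lambda)$.

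The Yangian $\bfY\subset\prod_w\End(F_w)$ is the $R$-algebra generated by the
$E_l(\lambda,\xi)$ with $i\in I$, $\lambda\in L_i^\vee$ and $\xi\in L_i$. In
\cite{MO19} these operators act on tensor products of the $F_{\delta_j}$. This gives
the same algebra, because stable envelopes identify these tensor products generically
with the modules $F_w$, see \cite[\S\S 4.2, 5.2]{MO19}. The nilpotent Yangian
$\bfY^\vee\subset\prod_w\End(F_w^\vee)$ of \cite{SV23} is generated by the
$E_l(\lambda,\xi)$ with $\lambda\in L_i$ and $\xi\in L_i^\vee$. Thus
$\bfY^\vee=\bfY^\T$.

The $u$-filtration of $\bfY^\sharp$ is obtained by giving $E_l(\lambda,\xi)$ the
degree $l$. Let $\frakg^\sharp$ be the span of the generators with $l=0$, and let
$\frakg_v^\sharp$ be its part of weight $v$. Put
$\frakg^{\pm,\sharp}=\bigoplus_{v>0}\frakg^\sharp_{\pm v}$ and $\frakh=\frakg_0$. We
have $\frakg_v^\vee=(\frakg_{-v})^\T$. The action of $\frakg$ on $F_{\delta_j}$
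preserves $L_j$, since for $w=\delta_j$ the R-matrix depends only on the difference
of the two framing parameters. Let $\bfY^0$ be the $R$-algebra generated by the
operators $\ch_l(\calV_i)$ and $\ch_l(\calW_i)$ with $l\geqslant0$. Its elements are
self-adjoint.

\begin{theorem}[{\cite[\S\S 5.3--5.5]{MO19}}]\label{thm:MO}\hfill
\begin{enumerate}
\item $\frakg=\frakg^-\oplus\frakh\oplus\frakg^+$ is a graded Lie algebra and
$\gr\bfY=U(\frakg[u])$. The symbol of $E_l(\lambda,\xi)$ in degree $l$ is
$E_0(\lambda,\xi)u^l$.
\item The operators $\ch_l(\calV_i)$, $\ch_l(\calW_i)$ lie in $\bfY$, and their
symbols form an $R$-basis of $\frakh[u]$.
\item For $v>0$ there are finite homogeneous $R$-bases $(e_k)$ of $\frakg_v$ and
$(f_k)$ of $\frakg_{-v}$, with $\deg e_k=-\deg f_k$, such that the components of
$\calR_0$ of weights $(v,-v)$ and $(-v,v)$ are $\sum_ke_k\otimes f_k$ and
$\sum_kf_k\otimes e_k$. They satisfy
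$$[e_k,f_{k'}]\,\phi_w=\pm\,\delta_{k,k'}\,(v\cdot w)\,\phi_w.$$
\end{enumerate}
\end{theorem}

\section{From Hall algebras to Yangians}

\subsection{The stable envelope as a Hall product}

Let us deform the equation $\mu=0$ to $\mu=\tau\cdot\mathrm{id}$, where
$\tau\in\bbA^1$ has weight $\hbar$. A tilde denotes the resulting family over
$\bbA^1$. The variety $\widetilde\frakM(v,w)$ is smooth over $\bbA^1$ and projective
over $\widetilde\frakM_0(v,w)$. Taking the trace of $\mu$ on the quotient of $V$ by
the submodule generated by $a^*(W)$, we see that
\begin{equation}\label{trace}
\text{every point of $\widetilde\calX(v,w)$ with $\tau\neq0$ is stable.}
\end{equation}

Let
$\widetilde\calD\subset\widetilde\calX(v,\delta_i)\times\widetilde\frakM(v,\delta_i)$
be the closure of the diagonal of $\widetilde\frakM(v,\delta_i)$, and let $f$, $g$ be
its two projections. It lies in the fiber product over
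$\widetilde\frakM_0(v,\delta_i)$. So $f$ is proper, and it maps
$g^{-1}(\frakL(v,\delta_i))$ into $\calX^\vee(v,\delta_i)$. We define
$$\psi:L^\sharp_{v,i}\to\Y^\sharp(v,\delta_i),\qquad
\psi(\xi)=f_*\big(g^*\xi\cap\tau^![\widetilde\calD]\big).$$
Here $\xi$ is viewed as a cohomology class on $\frakM(v,\delta_i)$, with supports in
$\frakL(v,\delta_i)$ if $\sharp=\vee$. The map $\psi$ commutes with $\iota$. For
$v=0$ we have $\theta\psi(\phi)=1$.

\begin{proposition}\label{prop:psi}
Let $\xi\in L^\sharp_{v_1,i}$.
\begin{enumerate}
\item The restriction of $\psi(\xi)$ to the stable locus is $\xi$.
\item If $v_1\neq0$, there is a series $B_\xi(u)\in\Y^\sharp(v_1)(\!(u^{-1})\!)$ with
$\theta\psi(\xi)=\hbar B_\xi(u)$.
\item If $\sharp=\emptyset$, then $\psi(\xi)*\eta=\stab_+(\xi\otimes\eta)$ for all
$\eta\in F_{v_2,w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $\widetilde\calD$ is the diagonal over the stable locus.

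By \eqref{trace}, if $v_1\neq0$ then $\tau$ vanishes on the locus $a=a^*=0$. So
\eqref{excess} gives
$r\tau^![\widetilde\calD]=\tau^!r[\widetilde\calD]=\hbar\,r[\widetilde\calD]$. This
proves (b), with
$$B_\xi(u)=c(u-\hbar)^{-1}f_*\big(g^*\xi\cap r[\widetilde\calD]\big).$$

For (c) we check the three axioms, with the notation of \S\ref{sec:stab} and
$\gamma=\xi\otimes\eta$. Lemma \ref{lem:strata}(a) gives (S1). By Lemma
\ref{lem:strata}(b) and Part (a), in a neighborhood of $Z$ the class $\psi(\xi)*\eta$
is the pushforward of the pullback of $(-1)^\epsilon\gamma$ to the attracting set of
$Z$. This gives (S2).

To prove (S3), let $\Gamma$ be the space of triples $(x,x_1,x_1')$, where
$x\in\widetilde X$, $x_1\subset x$ is a subrepresentation of dimension
$(v_1,\delta_i)$ with framing $W_1$, and $(x_1,x_1')\in\widetilde\calD$. It is
obtained from $\widetilde\calE$ by base change along $f$ and restriction to stable
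$x$. It comes with the maps
$$p:\Gamma\to\widetilde X,\quad p(x,x_1,x_1')=x,\qquad
h:\Gamma\to\widetilde Z,\quad h(x,x_1,x_1')=(x_1',x/x_1),$$
the first of which is proper. It carries the class
$$\zeta=q^!\big[\widetilde\calD\times_{\bbA^1}\widetilde\frakM(v_2,w)\big],$$
of complex dimension $\frac12(\dim X+\dim Z)+1$. Since $q^!$ commutes with $f_*$ and
$\tau^!$, we have
$$\psi(\xi)*\eta=(-1)^\epsilon\,p_*(h^*\gamma\cap\tau^!\zeta).$$

Let $Z'\neq Z$ be a fixed component of codimension $2n$, and let
$j:\widetilde Z'\to\widetilde X$ be its deformation. Consider a point $(x,x_1,x_1')$
of $p^{-1}(\widetilde Z')$. It has two properties.
\begin{itemize}[leftmargin=6mm]
\item[-] The subrepresentation of $x$ generated by $W_1$ is not $x_1$, because
$Z'\neq Z$. So $x_1$ is unstable, and $\tau=0$ by \eqref{trace}.
\item[-] The point $x$ is fixed by $G_{\delta_i}$, and $x_1\oplus x/x_1$ lies in the
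closure of its $G_v\times G_{\delta_i}$-orbit. So $x$ has the same image in
$X_0=\frakM_0(v,\delta_i+w)$ as $x_1\oplus x/x_1$, hence as $x_1'\oplus x/x_1$.
\end{itemize}
The refined pullback $j^!\zeta$ is a class on $p^{-1}(\widetilde Z')$. The first
property gives $j^!\tau^!\zeta=\hbar\,j^!\zeta$. By the second one,
$\kappa=(p,h)_*j^!\zeta$ is a class on $Z'\times_{X_0}Z$. Thus the restriction of
$\psi(\xi)*\eta$ to $Z'$ is the convolution of $\pm\hbar\kappa$ with $\gamma$.

The group $G_{\delta_i}$ acts trivially on $Z'\times Z$, so we may write
$\kappa=\sum_m\kappa_mu^m$. The class $\kappa_m$ has complex dimension
$$\tfrac12(\dim X+\dim Z)+1-2n+m=\tfrac12(\dim Z'+\dim Z)+1-n+m.$$
By \eqref{semismall} it vanishes if $m\geqslant n$. This proves (S3).
\end{proof}

\begin{lemma}\label{lem:span}
The module $\Y^\sharp(v,\delta_i)$ is spanned by the classes $\psi(\xi)*y$, where
$\xi\in L^\sharp_{v_1,i}$, $y\in\Y^\sharp(v-v_1)[u]$ and $0\leqslant v_1\leqslant v$.
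\end{lemma}

\begin{proof}
Take $w_1=\delta_i$ and $w_2=0$ in Lemma \ref{lem:strata}. The sets
$\calS_{v_1}^\sharp=\calS_{v_1}\cap\calX^\sharp(v,\delta_i)$ stratify
$\calX^\sharp(v,\delta_i)$. The K\"unneth formula applies because $L^\sharp_{v_1,i}$
is free over $R$. So the pullback identifies the equivariant homology of
$\calS^\sharp_{v_1}$ with $L^\sharp_{v_1,i}\otimes_R\Y^\sharp(v-v_1)[u]$.

By Lemma \ref{lem:strata} and Proposition \ref{prop:psi}(a), the product $\psi(\xi)*y$
comes from a class on $\calS^\sharp_{\leqslant v_1}$ whose restriction to
$\calS^\sharp_{v_1}$ is $\pm\xi\otimes y$. Given a class on a closed union of sets
$\calS^\sharp_{\leqslant v_1}$, we can therefore subtract such products to make it
vanish on a stratum with $v_1$ maximal. By the long exact sequence, the difference
comes from the remaining strata. We conclude by induction on the number of strata.
\end{proof}

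\subsection{The COHA acts through the Yangian}

\begin{proposition}\label{prop:row}
For $v\neq0$ and $\xi\in L^\sharp_{v,i}$ we have
\begin{equation}\label{row}
\rho(B_\xi(u))=\hbar^{-1}\,\calR_{\phi,\phi}(u)^{-1}\,\calR_{\phi,\xi}(u).
\end{equation}
All coefficients of this series lie in $\bfY^\sharp$. The coefficient of $u^{-l-1}$
is $E_l(\phi,\xi)$ modulo terms of filtration degree $<l$.
\end{proposition}

\begin{proof}
Let $\xi\in L_i$ and $\eta\in F_w$. Apply $r$ to the identity
$\stab_-\circ\,\calR(u)=\stab_+$. By \eqref{stab-}, Proposition \ref{prop:psi}(c) and
Lemma \ref{lem:theta}, we get
$$c(u)\,\calR_{\phi,\xi}(u)\,\eta=r\big(\psi(\xi)*\eta\big)
=c(u-\hbar)\,\big(\theta\psi(\xi)*\eta\big).$$
The case $\xi=\phi$ gives $\calR_{\phi,\phi}(u)=c(u-\hbar)/c(u)$. The general case
then gives \eqref{row} for $\sharp=\emptyset$. For $\sharp=\vee$, apply this to
$\iota(\xi)$.

The vector $\phi$ lies in both $L_i$ and $L_i^\vee$. So $E_l(\phi,\phi)$ and
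$E_l(\phi,\xi)$ are among the generators of $\bfY^\sharp$. The last two claims follow
by expanding the right hand side of \eqref{row}.
\end{proof}

\begin{theorem}\label{thm:inclusion}
We have $\rho(\Y^\sharp)\subset\bfY^\sharp$.
\end{theorem}

\begin{proof}
Let $x\in\Y^\sharp(v)$. We argue by induction on $v$, the case $v=0$ being trivial.
Choose $i$ with $v_i\neq0$. The closed substack $\{a=0\}$ of
$\calX^\sharp(v,\delta_i)$ is a vector bundle over $\calX^\sharp(v)$, with fiber
coordinate $a^*$. Pull $x$ back to it and push forward, to get a class
$\hat x\in\Y^\sharp(v,\delta_i)$. By \eqref{excess} we have $r(\hat x)=c(u)\,x$.

By Lemma \ref{lem:span} there is a finite decomposition
$$\hat x=\psi(\phi)*y_0+\sum_{k\geqslant1}\psi(\xi_k)*y_k,$$
where all the $y_k$ lie in $\Y^\sharp[u]$, and where for $k\geqslant1$ the class
$\xi_k$ has nonzero dimension vector and $y_k$ has dimension vector $<v$. Applying
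$\theta$ and using Lemma \ref{lem:theta}, we obtain
$$\frac{c(u)}{c(u-\hbar)}\,x=y_0+\hbar\sum_{k\geqslant1}B_{\xi_k}(u)*y_k.$$
Now $y_0$ is a polynomial in $u$, while
$c(u)/c(u-\hbar)=1+\hbar\,v_i\,u^{-1}+O(u^{-2})$. Taking residues yields
\begin{equation}\label{residue}
\hbar\,v_i\,x=\hbar\sum_{k\geqslant1}\Res_u\big(B_{\xi_k}(u)*y_k\big).
\end{equation}
Since the modules $F_w^\sharp$ are free, we may cancel $\hbar$ after applying $\rho$.
This gives \eqref{E:intro}. Its right hand side lies in $\bfY^\sharp$ by Proposition
\ref{prop:row} and the induction hypothesis.
\end{proof}

\begin{example}
Let $Q$ have one vertex and no arrow, and let $v=1$. Then $\Y(1)=R[z]$ and
$\calX(1,1)=\{a^*a=0\}/\bbG_m$. For the class $\xi$ of the point $\frakM(1,1)$ we find
$$\psi(\xi)=[a=0]+[a^*=0],\qquad r\psi(\xi)=(u-z)+(z-u+\hbar)=\hbar.$$
So $B_\xi(u)=(u-\hbar-z)^{-1}$. For $x=z^l$ the formula \eqref{residue} amounts to
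$z^l=\Res_u\,(u-\hbar)^l/(u-\hbar-z)$.
\end{example}

\subsection{The isomorphism and the triangular decomposition}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
For each $v>0$, choose $i$ with $v_i\neq0$ and bases $(e_k)$, $(f_k)$ as in Theorem
\ref{thm:MO}(c). With the sign which occurs there, define $\xi_k\in L_{v,i}$ and
$\lambda_k\in L_{v,i}^\vee$ by
$$\xi_k=\pm v_i^{-1}f_k\phi,\qquad
(\lambda_k,\xi)=\pm v_i^{-1}(\phi,e_k\xi)\quad\text{for all }\xi\in L_{v,i}.$$
Since $e_k\phi=0$, Theorem \ref{thm:MO}(c) gives
$$E_0(\phi,\xi_k)=\sum_{k'}(\phi,e_{k'}\xi_k)f_{k'}=f_k,\qquad
E_0(\lambda_k,\phi)=\sum_{k'}(\lambda_k,f_{k'}\phi)\,e_{k'}=e_k.$$
For $l\geqslant0$, let $b_{k,l}\in\Y$ and $b_{k,l}^\vee\in\Y^\vee$ be the coefficients
of $u^{-l-1}$ in $B_{\xi_k}(u)$ and $B_{\lambda_k}(u)$. By Proposition \ref{prop:row},
the operators $\rho(b_{k,l})$ and $\rho(b_{k,l}^\vee)^\T$ lie in $\bfY$, and their
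symbols are $f_ku^l$ and $e_ku^l$.

Fix a total order on the triples $(v,k,l)$. Let $P^\sharp\subset\Y^\sharp$ be the
$R$-span of the ordered monomials $m^\sharp$ in the elements $b^\sharp_{k,l}$. Let
$m^0$ run over the monomials in the $\ch_l(\calV_i)$ and $\ch_l(\calW_i)$. By Theorem
\ref{thm:MO}(a),(b) and the PBW theorem for $U(\frakg[u])$, the first of the two
families
\begin{equation}\label{basis}
\rho(m)\,m^0\,\rho(m^\vee)^\T,\qquad\rho(m^\vee)\,m^0\,\rho(m)^\T
\end{equation}
is an $R$-basis of $\bfY$, whose symbols form a basis of $\gr\bfY$. By transposition,
the second family has the same property for $\bfY^\vee$.

An element of \eqref{basis} kills every vacuum vector if its last factor is not $1$,
or if $m^0$ involves some $\ch_l(\calV_i)$. Hence
\begin{equation}\label{sum}
\bfY^\sharp=\rho(P^\sharp\otimes\Lambda)+\Ker\ev^\sharp.
\end{equation}
Let $x\in\Y^\sharp$. By Theorem \ref{thm:inclusion} and \eqref{sum}, there is an
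element $x'\in P^\sharp\otimes\Lambda$ such that $\rho(x-x')$ kills every vacuum
vector. By Lemma \ref{lem:ev}, the difference $x-x'$ is zero if $\sharp=\vee$, and it
is torsion if $\sharp=\emptyset$. Taking its constant term with respect to $\Lambda$,
we get
$$\Y^\vee=P^\vee,\qquad\Y=P+\Y_{\mathrm{tors}}.$$
Since $\rho$ kills torsion, we have $\bfY^{-,\sharp}=\rho(P^\sharp)$ in both cases.
Parts (a) and (d) now follow from the bases \eqref{basis}.

These bases also show that $\rho$ is injective on $P^\sharp$. This proves (b) for
$\sharp=\vee$. The map $\Psi$ is surjective by \eqref{sum}, and for $\sharp=\vee$ it
is injective by Lemma \ref{lem:ev}(a). This proves (c) for $\sharp=\vee$. Finally,
$\Y$ is a free $R$-module by the purity theorem of Davison \cite{D23}. So $\Y=P$, and
(b), (c) follow in the same way for $\sharp=\emptyset$.
\end{proof}

\begin{remark}
By (a), each half is a direct summand of the Yangian as an $R$-module. Since $\iota$
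is invertible over $K$, it follows that $\bfY^-=K\bfY^{-,\vee}\cap\bfY$ and
$\bfY^{+,\vee}=K\bfY^+\cap\bfY^\vee$. These are the definitions used in
\cite[\S 4.3]{SV23}.
\end{remark}

\begin{remark}
In \cite{SV23} the torus $T$ may be replaced by a subtorus $S$ on which $\hbar\neq0$.
This case follows by base change to $R_S=H_S^\bullet$. Indeed $F_w^\sharp$ and
$\Y^\sharp$ are free, so they specialize to their $S$-equivariant versions, and so
do all the operators above. The relation in Theorem \ref{thm:MO}(c) shows that the
$e_k$ and $f_k$ remain linearly independent, hence they remain bases of the root
spaces. As Theorem \ref{thm:MO} holds over $R_S$, the families \eqref{basis}
specialize to bases of the two Yangians over $R_S$. This gives (a), (b), (d) and
\eqref{sum}. It also gives (c) for $\sharp=\vee$, because the proof of Lemma
\ref{lem:ev}(a) works for any torus.
\end{remark}

\subsection{Okounkov's conjecture}

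\begin{proof}[Proof of Corollary $\ref{cor:main}$]
Let $\rk$ be the graded rank over $R$, in the variable $t$. The ordered monomials in
the $b_{k,l}$ form a basis of $\Y$, and $\deg b_{k,l}=\deg f_k+l$. Hence
$$\sum_v\rk\Y(v)\,z^v=\Exp\Big(\sum_{v>0}\frac{\rk\frakg_{-v}}{1-t}\,z^v\Big),$$
where $\Exp$ is the plethystic exponential. By the point count of Mozgovoy \cite{M11}
and the purity theorem of \cite{D23}, the left hand side is
$$\Exp\Big(\sum_{v>0}\frac{A_v(t^{-1})}{1-t}\,z^v\Big).$$
So $\rk\frakg_{-v}=A_v(t^{-1})$. Since $\deg e_k=-\deg f_k$, we get
$\rk\frakg_v=A_v(t)$. The transpose preserves the degree of an operator, so
$\frakg_v^\vee=(\frakg_{-v})^\T$ has graded rank $A_v(t^{-1})$.
\end{proof}

\end{document}
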